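# Finite Marcinkiewicz averages of smooth projections on spheres and compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bownik, Dziedziul and Kamont constructed a smooth orthogonal projection, localized on an arbitrarily small ball of the sphere, whose average over all of $SO(d)$ is a multiple of the identity. We construct such a projection for which an equally weighted average over *finitely many* rotations is already exactly a multiple of the identity. The result holds on every compact connected homogeneous Riemannian manifold, and we determine which multiples occur. It also follows that every compact group has arbitrarily fine uniform partitions of unity.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group acting smoothly, transitively and isometrically on a Riemannian manifold $M$ of positive dimension. The basic example is $G=SO(d)$, $M=\mathbb S^{d-1}$. We write $\sigma$ for the normalized volume on $M$ and put $T_gf(x)=f(g^{-1}x)$. Haar measures are normalized.

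A *Hestenes operator* is a finite sum of operators $f\mapsto\varphi\cdot(f\circ\Phi)$, where $\Phi:V\to V'$ is a diffeomorphism between open subsets of $M$ and $\varphi\in C_c^\infty(V)$ is real. It is *localized on* an open set $U$ if all the sets $V,V'$ can be taken inside $U$. A *smooth projection* is a Hestenes operator that is an orthogonal projection on $L^2(M)$.

### Known results

Smooth projections on the line go back to Coifman–Meyer [5] and Auscher–Weiss–Wickerhauser [4]. The identity was decomposed into localized smooth projections on spheres in [3] and on Riemannian manifolds in [2]. The pieces there are not required to be copies of a single projection.

For a single projection, the best result I know is the main theorem of Bownik, Dziedziul and Kamont [1, Theorem 1.1]. For every ball in $\mathbb S^{d-1}$ they construct a smooth projection $P$, localized on that ball, such that
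$$\int_{SO(d)}T_bPT_b^{-1}f\,db=c(P)f. \tag{1}$$
This holds in $L^2$, in $C^k$, and in Sobolev, Besov and Triebel–Lizorkin spaces with finite exponents. They obtain discrete versions on $\mathbb R^d$ and on tori, where arbitrarily fine lattices exist [1, §3].

The scalar form of the discrete problem asks for a *uniform partition of unity*, that is, one consisting of translates of a single function. Leptin and Müller [9] proved that these exist on locally compact groups. Feichtinger [8, §2] notes that for general groups it is not known whether the support can be made arbitrarily small.

On spheres, Conley, Grebík and Pikhurko [6] showed that for a generic tuple of rotations, no nonconstant $L^2$ function has rotates summing to $1$. This was strengthened in [7].

### New results

**Theorem 1.** *Let $U\subset M$ be open and let $0<c<\sigma(U)$. There are a smooth projection $P$ localized on $U$ and a nonempty finite set $\Lambda\subset G$ such that*
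$$\frac1{|\Lambda|}\sum_{g\in\Lambda}T_gPT_g^{-1}=c\,I. \tag{2}$$
*This identity holds pointwise for every function on $M$, and it holds on distributions.*

*The range of $c$ is sharp. If $U\ne M$, and a nonzero smooth projection localized on $U$ has average $cI$ with respect to some Borel probability measure on $G$, then $0<c<\sigma(U)$.*

Conjugating (2) by $T_b$ and integrating in $b$ gives (1) in any function space in which the integrand is weakly integrable. By [1, §7], the integrand is continuous in all the spaces listed above. So Theorem 1 contains [1, Theorem 1.1] and improves it in four ways:

1. The integral becomes a finite sum over distinct group elements, with equal weights.
2. The sphere becomes any compact connected homogeneous Riemannian manifold.
3. The constant can be prescribed anywhere in its optimal range.
4. No hypothesis on the function space is needed in (2).

For $d\ge3$ and small $U\subset\mathbb S^{d-1}$, the set $\Lambda$ cannot be a subgroup. Indeed, (2) forces $\Lambda U=\mathbb S^{d-1}$, whereas by Jordan's theorem an orbit of a finite subgroup of $SO(d)$ lies on boundedly many flat tori of dimension at most $d/2<d-1$. Thus the lattice method of [1] is unavailable.

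I do not claim a bound on $|\Lambda|$. Nor do I claim that the projections in (2) are mutually orthogonal, which would mean $c|\Lambda|=1$.

The main ingredient is the following scalar theorem.

**Theorem 2.** *Let $m_0\in C^\infty(M)$ be real, let $V\subset M$ be nonempty and open, and let $s\in G$ have order a power of $2$. There are real functions $u\in C_c^\infty(V)$, arbitrarily close to $0$ in $C^\infty(M)$, each of which admits a nonempty finite set $\Lambda\subset G$ with $\Lambda s=\Lambda$ and*
$$\frac1{|\Lambda|}\sum_{g\in\Lambda}(m_0+u)(g^{-1}x)=\int_Mm_0\,d\sigma\qquad\text{for all }x\in M.$$

This settles the compact case of the question in [8].

**Corollary 3.** *Let $\Gamma$ be a compact Hausdorff group and $W$ a neighbourhood of the identity. There are a continuous $\varphi\ge0$ supported in $W$ and a finite set $\Lambda\subset\Gamma$ such that $\sum_{g\in\Lambda}\varphi(g^{-1}x)=1$ for all $x$. If $\Gamma$ is a Lie group, $\varphi$ can be taken smooth.*

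The frames in [1, §8] are indexed by all rotations. Theorem 1 shows that finitely many suffice.

**Corollary 4.** *For every nonempty open $U\subset M$ there are an orthonormal sequence $(\psi_n)$ in $C_c^\infty(U)$ and a finite set $\Lambda\subset G$ such that $(T_g\psi_n)_{g\in\Lambda,\,n\ge1}$ is a tight frame for $L^2(M)$.*

### Outline

We first find a finite sum of translations that maps functions supported in $V$ *onto* all smooth functions invariant under a certain large finite subgroup of a maximal torus (§§3–4). A small correction $u$ then makes the image of $m_0+u$ a finite sum of Laplace eigenfunctions, which a further finite average makes constant (§5). Finally, we realize $m_0+u$ as the diagonal part of two smooth projections whose off-diagonal parts cancel (§6).

## 2. Notation

In §§2–5 all functions are real. Fix $s$ as in Theorem 2 and a maximal torus $\mathbb T$ containing $s$. Let $\mathbb T_2\subset\mathbb T$ be the subgroup of elements whose order is a power of $2$. It is dense in $\mathbb T$, and each finite subset of it generates a finite group.

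We regard the $T_g$ as the basis of the real group algebra $\mathbb R[G]$. For a finite set $\Lambda$ and a finite subgroup $F$, put
$$T_\Lambda=\sum_{g\in\Lambda}T_g,\qquad E_F=\frac{T_F}{|F|}.$$
A superscript $F$ on a function space denotes its $F$-invariant elements. Multiplication by a function $\psi$ is written $[\psi]$.

A pair $(\Lambda,S)$ is **admissible** if $\Lambda\subset G$ is finite and nonempty, $S\subset\mathbb T_2$ is a finite subgroup, and
$$S\Lambda=\Lambda=\Lambda s,\qquad \Lambda\Lambda^{-1}\cap\mathbb T_2=S.$$
For example, $(S,S)$ is admissible if $s\in S$. The last condition will be used to avoid repeated group elements.

We use the following standard facts [11, Chapters IV–V]. For a root $\alpha$ of $(G,\mathbb T)$, let $L$ be the centralizer of the identity component of $\ker\alpha$. We call $L$ a *root subgroup*.

- $L$ is closed, connected and contains $\mathbb T$. Its adjoint action on $[\mathfrak l,\mathfrak l]\cong\mathfrak{su}(2)$ is a surjection $L\to SO(3)$ whose kernel $Z$ is central in $L$. For the resulting action of $L$ on $\mathbb S^2$, the torus $\mathbb T$ is the stabilizer of a point $o$.
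- The Lie algebras of $\mathbb T$ and of the finitely many root subgroups span the Lie algebra of $G$.

For $G=SO(3)$ one simply has $L=G$ and $Z=\{e\}$.

## 3. The construction on a root subgroup

Fix a root subgroup $L$. For $l\in L$, let $h(l)\in[0,\pi]$ be the spherical distance from $o$ to $lo$. Then $h(ll')\le h(l)+h(l')$, and $h$ vanishes exactly on $\mathbb T$. Put
$$C_r=\{l\in L:h(l)\le r\},\qquad \mathcal E_r=\{f\in C^\infty(L):\operatorname{supp}f\subset C_r\}.$$
The space $\mathcal E_r$ is closed in $C^\infty(L)$ and equals $C^\infty(L)$ for $r\ge\pi$. The algebra $\mathbb R[L]$ acts on $C^\infty(L)$ by left translations, and $T_l\mathcal E_r\subset\mathcal E_{r+h(l)}$.

Let $\mathcal A$ be the algebra of finite sums of operators $T_l[\psi]$ with $l\in L$ and $\psi\in C^\infty(L)$.

**Lemma 5.** *If $Y\in\mathcal A$ has norm at most $1/2$ on $L^2(L)$, then $\sum_{k\ge0}(-Y)^kf$ converges in $C^\infty(L)$ for every $f\in C^\infty(L)$. The sum defines a continuous inverse of $I+Y$.*

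*Proof.* A left-invariant vector field $X$ commutes with every $T_l$, so $XY-YX\in\mathcal A$. By the Leibniz rule, $X_1\cdots X_jY^kf$ is a sum of $(k+1)^j$ terms. Each term is a product of $k$ operators applied to a derivative of $f$ of order at most $j$. All but at most $j$ of the factors equal $Y$, and the others are iterated commutators of $Y$ with at most $j$ of the fields. Hence
$$\|Y^kf\|_{H^j}\le c_j(k+1)^j2^{-k}\|f\|_{H^j},$$
with $c_j$ independent of $k$ and $f$. Sum over $k$ and use Sobolev embedding. ∎

The next lemma is the geometric core of the paper. Its proof works inward layer by layer, as in support theorems of integral geometry.

**Lemma 6.** *Let $0<\varepsilon<\pi/6$, and let $g\in L$ satisfy $2\varepsilon<h(g)<3\varepsilon$. Let $S\subset\mathbb T_2$ be a finite subgroup, let $a\in\mathbb T_2\setminus SZ$, and put $N=T_S(I-T_a)$.*

*There are a finite subgroup $F\subset\mathbb T_2$ containing $S$ and $a$, and operators $A,B\in\mathcal A$ with ranges in $\mathcal E_{4\varepsilon}$ and $\mathcal E_{6\varepsilon}$ respectively, such that*
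$$E_Ff=E_FAf+E_FT_gNBf\qquad(f\in\mathcal E_{7\varepsilon}). \tag{3}$$

*Proof.* **Step 1: geometry.** Put $b=h(g)$ and $\Sigma=\{x\in L:3\varepsilon\le h(x)\le7\varepsilon\}$. Let $x\in\Sigma$ and $\tau=h(x)$. Choose $t\in\mathbb T$ so that $txo$ lies on the meridian from $o$ to $-o$ through $go$. Then $w=g^{-1}tx$ satisfies
$$h(w)=\tau-b\in(0,5\varepsilon).$$
If $k\in\mathbb T\setminus Z$, the point $gkwo$ is obtained from $txo$ by a rotation about $go$ through an angle $\theta\notin2\pi\mathbb Z$. The spherical law of cosines gives
$$\cos h(gkw)=\cos b\cos(\tau-b)-\sin b\sin(\tau-b)\cos\theta>\cos\tau.$$
Thus $h(gkw)<h(x)$.

Apply this to the finite set $J=(S\setminus Z)\cup Sa$, which is disjoint from $Z$. We obtain finitely many strict inequalities, and they persist under small changes of $t$ and $x$. Since $\mathbb T_2$ is dense and $\Sigma$ is compact, there are $\eta>0$ and a finite subgroup $F\subset\mathbb T_2$, containing $S$ and $a$, with the following property. For every $x\in\Sigma$ there is $t\in F$ such that $w=g^{-1}tx$ satisfies
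$$h(w)<5\varepsilon,\qquad h(gkw)\le h(x)-\eta\quad(k\in J). \tag{4}$$

**Step 2: elimination.** Let $\mathcal V\subset\mathbb R[L]$ be the linear span of the elements
$$E_FT_l\quad(l\in C_{3\varepsilon})\qquad\text{and}\qquad E_FT_gNT_w\quad(w\in C_{5\varepsilon}).$$
We claim that $E_FT_x\in\mathcal V$ for every $x\in C_{7\varepsilon}$.

This is clear if $h(x)\le3\varepsilon$. Otherwise take $t,w$ as in (4). For $k\in S\cap Z$ we have $gkw=ktx\in Fx$. Expanding $N$ therefore gives
$$E_FT_gNT_w=|S\cap Z|\,E_FT_x+\sum_{k\in S\setminus Z}E_FT_{gkw}-\sum_{k\in Sa}E_FT_{gkw}.$$
The left side lies in $\mathcal V$. Every element $gkw$ in the two sums satisfies $h(gkw)\le h(x)-\eta$. The claim follows by induction on the least integer $j\ge0$ with $h(x)\le3\varepsilon+j\eta$.

**Step 3: passage to functions.** Choose finitely many $x_i\in C_{7\varepsilon}$ and smooth functions $\psi_i$, supported in $x_iC_\varepsilon$, with $\sum_i\psi_i=1$ on $C_{7\varepsilon}$. By Step 2,
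$$E_FT_{x_i}=E_FA_i+E_FT_gNB_i,$$
where $A_i$ and $B_i$ are linear combinations of translations by elements of $C_{3\varepsilon}$ and $C_{5\varepsilon}$ respectively. The operator $T_{x_i}^{-1}[\psi_i]$ has range in $\mathcal E_\varepsilon$. Hence
$$A=\sum_iA_iT_{x_i}^{-1}[\psi_i],\qquad B=\sum_iB_iT_{x_i}^{-1}[\psi_i]$$
have the required ranges and satisfy (3). ∎

The element $N$ has coefficients of both signs. We now move these signs into the unknown function, so that the operator we invert corresponds to a plain sum over a set.

**Lemma 7.** *Let $(\Lambda,S)$ be admissible and let $r>0$. There are an admissible pair $(\Lambda',F)$, an element $\Theta\in\mathbb R[L]$ and a continuous linear map $R:C^\infty(L)^F\to\mathcal E_r^S$ such that*
$$T_{\Lambda'}=\Theta T_\Lambda\ \text{ in }\mathbb R[G],\qquad \Theta R=\mathrm{id}.$$

*Proof.* For $r\ge\pi$ there is nothing to prove. For $r<\pi$ it suffices to prove the statement with $\mathcal E_{7r/6}^F$ in place of $C^\infty(L)^F$. Indeed, we can then apply it successively with radii $r,7r/6,(7/6)^2r,\dots$ until the radius is at least $\pi$, and take $\Theta=\Theta_j\cdots\Theta_1$ and $R=R_1\cdots R_j$. So let $r=6\varepsilon<\pi$.

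**Step 1: choices.** Put $\Delta=\Lambda\Lambda^{-1}\cap L$ and $n=|S|/|S\cap Z|$. Choose $g\in L$ with $2\varepsilon<h(g)<3\varepsilon$ such that
$$g^{-1}o\notin\Delta o,\qquad\text{and no element of }\Delta\setminus Z\text{ fixes }g^{-1}o. \tag{5}$$
This is possible because (5) excludes only finitely many points $g^{-1}o$ of an open annulus in $\mathbb S^2$.

Since $SZ$ is a proper closed subgroup of $\mathbb T$, there is $a\in\mathbb T_2\setminus SZ$. Let $N,F,A,B$ be given by Lemma 6.

For an odd prime $q$, take $z\in\mathbb T$ of order $q$ and put
$$D=\{z^{j^2}:1\le j\le(q-1)/2\}.$$
Quadratic Gauss sums have modulus $\sqrt q$, so the sum over $D$ of any character of $\langle z\rangle$ has modulus at least $(\sqrt q-1)/2$. Thus $T_D$ is invertible in $\mathbb R[\langle z\rangle]$, and
$$\|T_D^{-1}\|_{L^2\to L^2}\le\frac2{\sqrt q-1}.$$
Choose $q$ so large that
$$\frac{2n\|A\|_{L^2\to L^2}}{\sqrt q-1}\le\frac12,\qquad\text{and }\ \mathbb T\cap\mathbb T_2\Delta\text{ has no element of order }q. \tag{6}$$
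The second condition holds for large $q$ because $\mathbb T\cap\mathbb T_2\Delta$ is a finite union of cosets of $\mathbb T_2$ in $\mathbb T$, and each such coset contains at most one element of odd order.

**Step 2: the right inverse.** Define
$$\Theta_0=E_F(T_D+nT_g),\qquad R_0=T_D^{-1}E_FA+n^{-1}NB.$$
Elements of $\mathbb R[\mathbb T]$ commute with each other and preserve every space $\mathcal E_\rho$. So $R_0$ has range in $\mathcal E_{6\varepsilon}^S$. Also $E_FT_DN=0$, because $a\in F$. By (3),
$$\Theta_0R_0f=f+Yf\quad(f\in\mathcal E_{7\varepsilon}^F),\qquad\text{where }Y=nE_FT_gT_D^{-1}E_FA\in\mathcal A.$$
Since $4\varepsilon+h(g)<7\varepsilon$, the operator $Y$ preserves the closed subspace $\mathcal E_{7\varepsilon}^F$. By (6) and Lemma 5, $I+Y$ has a continuous inverse on that subspace. Therefore
$$R_0(I+Y)^{-1}:\mathcal E_{7\varepsilon}^F\to\mathcal E_{6\varepsilon}^S$$
is a continuous right inverse of $\Theta_0$.

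**Step 3: the new set.** Put
$$\Lambda'=F\,(D\cup\{g\})\,\Lambda.$$
Let $S_k=S$ for $k\in D$, and let $S_g=S\cap Z$. We claim that, for $t\in\mathbb T_2$, $k,k'\in D\cup\{g\}$ and $\lambda,\lambda'\in\Lambda$,
$$tk\lambda=k'\lambda'\quad\Longrightarrow\quad k=k'\ \text{ and }\ t\in S_k. \tag{7}$$
To see this, note that $\delta=k'^{-1}tk=\lambda'\lambda^{-1}$ lies in $\Delta$. There are three cases.

- If $k,k'\in D$, then $k'^{-1}k=t^{-1}\delta$ has order $1$ or $q$. By (6), $k=k'$. Then $t=\delta\in S$ by admissibility.
- If exactly one of $k,k'$ is $g$, then $\delta o$ or $\delta^{-1}o$ equals $g^{-1}o$. This contradicts (5), since $\Delta=\Delta^{-1}$.
- If $k=k'=g$, then $\delta$ fixes $g^{-1}o$, so $\delta\in Z$ by (5). Thus $t=g\delta g^{-1}=\delta\in S\cap Z$.

Clearly $F\Lambda'=\Lambda'=\Lambda's$. By (7), $\Lambda'\Lambda'^{-1}\cap\mathbb T_2=F$. So $(\Lambda',F)$ is admissible.

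Again by (7), the sets $Fk\Lambda$ are pairwise disjoint. The map $(t,\lambda)\mapsto tk\lambda$ from $F\times\Lambda$ onto $Fk\Lambda$ is exactly $|S_k|$-to-one, by (7) and because $S_k$ commutes with $k$ and preserves $\Lambda$. Consequently
$$T_{\Lambda'}=\frac{T_FT_DT_\Lambda}{|S|}+\frac{T_FT_gT_\Lambda}{|S\cap Z|}=\frac{|F|}{|S|}\,\Theta_0T_\Lambda.$$
Take $\Theta=(|F|/|S|)\Theta_0$ and rescale the right inverse from Step 2. ∎

## 4. A surjective sum of translations

**Proposition 8.** *Let $K_0\subset M$ be compact with nonempty interior. There is an admissible pair $(\Lambda,S)$ such that every $f\in C^\infty(M)^S$ equals $T_\Lambda u$ for some smooth $u$ supported in $K_0$.*

*Proof.* Say that an admissible pair $(\Lambda,S)$ *controls* a $\mathbb T$-invariant open set $\Omega\subset M$ if every $f\in C_c^\infty(\Omega)^S$ equals $T_\Lambda u$ for some smooth $u$ supported in $K_0$. Call a compact set *reachable* if it lies in a set controlled by some admissible pair. We must show that $M$ is reachable.

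**Step 1: some point is reachable.** Take a nonzero smooth $\chi_0\ge0$ supported in $K_0$, and let $V_0=\{\chi_0>0\}$. Let $V_1$ be nonempty and open with $\overline{V_1}\subset V_0$. By density of $\mathbb T_2$ and compactness, there is a finite subgroup $S\subset\mathbb T_2$ with $s\in S$ and $\mathbb T\overline{V_1}\subset SV_0$.

For $f\in C_c^\infty(\mathbb TV_1)^S$, the function $u=\chi_0f/(T_S\chi_0)$, extended by zero, is smooth and satisfies $T_Su=f$. So $(S,S)$ controls $\mathbb TV_1$.

**Step 2: if $K$ is reachable and $L$ is a root subgroup, then $LK$ is reachable.** Let $(\Lambda,S)$ control $\Omega\supset K$. Choose $\chi\in C_c^\infty(\Omega)$, nonnegative and positive on $K$, and put
$$\bar\chi(x)=\int_L\chi(l^{-1}x)\,dl,\qquad\Omega'=\{\bar\chi>0\}.$$
Then $\Omega'$ is an $L$-invariant open set containing $LK$. The compact sets $C_r$ decrease to $\mathbb T$ as $r\to0$, and $\Omega$ is $\mathbb T$-invariant. Hence $C_r\operatorname{supp}\chi\subset\Omega$ for some $r>0$. Take $(\Lambda',F)$, $\Theta$ and $R$ from Lemma 7. We show that $(\Lambda',F)$ controls $\Omega'$.

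Let $f\in C_c^\infty(\Omega')^F$, and let $f_1=f/\bar\chi$, extended by zero. For $y\in M$ put $\phi_y(l)=f_1(ly)$. The map $y\mapsto\phi_y$ is smooth with values in $C^\infty(L)^F$. Since $R$ is continuous and linear,
$$\Phi(l,y)=\chi(y)\,(R\phi_y)(l)$$
is smooth on $L\times M$. Define
$$v(x)=\int_L\Phi(l,l^{-1}x)\,dl.$$
This function is smooth and supported in $C_r\operatorname{supp}\chi\subset\Omega$. For $k\in L$, invariance of Haar measure gives
$$T_kv(x)=\int_L\Phi(k^{-1}l,l^{-1}x)\,dl.$$
In other words, translating $v$ amounts to translating $\Phi$ in its first variable. It follows that $v$ is $S$-invariant and that
$$\Theta v(x)=\int_L\chi(l^{-1}x)\,\phi_{l^{-1}x}(l)\,dl=\bar\chi(x)f_1(x)=f(x).$$
Since $(\Lambda,S)$ controls $\Omega$, we have $v=T_\Lambda u$ with $u$ smooth and supported in $K_0$. Then $T_{\Lambda'}u=\Theta v=f$.

**Step 3: conclusion.** If $K$ is reachable, so is $\mathbb TK$. Let $L_1,\dots,L_p$ be the root subgroups. By §2, the product $\Pi=L_1\cdots L_p\mathbb T$ is a neighbourhood of the identity. As $G$ is compact and connected, $\Pi^j=G$ for some $j$. Starting from a reachable point $x$, finitely many applications of Step 2 show that $\Pi^jx=M$ is reachable. ∎

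## 5. Proof of Theorem 2

We need a variant of the Seymour–Zaslavsky theorem on averaging sets [10], in which finitely many quotients are forbidden.

**Lemma 9.** *Let $f\in C^\infty(M)$ have integral zero, and suppose that its translates span a finite-dimensional space $E$. Let $\Delta\subset G$ be finite. There is a nonempty finite set $B\subset G$ such that $T_Bf=0$ and $b^{-1}b'\notin\Delta$ for all distinct $b,b'\in B$.*

*Proof.* Assume $f\neq0$, and give $E$ the $L^2$ inner product. By transitivity, $\int_GT_bv\,db=0$ for all $v\in E$.

The ranges of the differentials of the map $b\mapsto T_bf$, taken at all points of $G$, span $E$. Indeed, suppose $v\in E$ is orthogonal to all of them. Then $\langle v,T_bf\rangle$ is constant on the connected group $G$ and has mean zero, so $v=0$.

Hence, for some $k$, the map
$$\gamma:G^k\to E,\qquad\gamma(b_1,\dots,b_k)=\sum_iT_{b_i}f,$$
is a submersion at some point. Call such points *regular blocks*. They form an open set invariant under simultaneous left translation. Their image $\mathcal W$ is therefore a nonempty open $G$-invariant subset of $E$. Suppose it contains the ball with centre $v$ and radius $\delta$.

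For independent Haar-distributed $g_1,\dots,g_n$, the vector $w=n^{-1}\sum_iT_{g_i}v$ has mean square norm $\|v\|^2/n$. So we can choose $n\ge3$ and the $g_i$ with $\|w\|<\delta$. The vectors $T_{g_i}v-w$ lie in $\mathcal W$ and sum to zero. This gives a list $b_1,\dots,b_{nk}$, consisting of $n$ regular blocks, with $\sum_iT_{b_i}f=0$.

Given positions $i\ne j$, there is a block containing neither. Move $b_i$ slightly so that $b_i^{-1}b_j\notin\Delta\cup\{e\}$, and restore the zero sum by slightly moving that block. Sufficiently small moves preserve regularity and all conditions already arranged. After treating every ordered pair of positions, let $B$ be the set of entries. ∎

*Proof of Theorem 2.* Choose a compact set $K_0\subset V$ with nonempty interior, and let $(\Lambda_0,S)$ be given by Proposition 8. The map
$$T_{\Lambda_0}:\{u\in C^\infty(M):\operatorname{supp}u\subset K_0\}\to C^\infty(M)^S$$
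is a continuous linear surjection of Fréchet spaces, so it is open.

Put $f=T_{\Lambda_0}m_0$. Let $f_j$ be the orthogonal projection of $f$ onto the sum of the eigenspaces of the nonnegative Laplacian with eigenvalues at most $j$. This sum is finite-dimensional and $G$-invariant. Moreover $f_j$ is $S$-invariant, $f_j\to f$ in $C^\infty(M)$, and
$$\int f_j\,d\sigma=|\Lambda_0|\int m_0\,d\sigma.$$
By openness, for large $j$ there is a smooth $u$ supported in $K_0$, lying in any prescribed neighbourhood of $0$, with $T_{\Lambda_0}u=f_j-f$. Thus $T_{\Lambda_0}(m_0+u)=f_j$.

Apply Lemma 9 to $f_j-\int f_j\,d\sigma$ with $\Delta=\Lambda_0\Lambda_0^{-1}$. The sets $b\Lambda_0$, $b\in B$, are pairwise disjoint. So $\Lambda=B\Lambda_0$ satisfies $\Lambda s=\Lambda$ and
$$T_\Lambda(m_0+u)=T_Bf_j=|B|\,|\Lambda_0|\int m_0\,d\sigma=|\Lambda|\int m_0\,d\sigma.\qquad∎$$

## 6. Proof of Theorem 1

Let $O\subset M$ be open. A *polarized pair in $O$* consists of a real function $m\in C_c^\infty(O)$ and a Hestenes operator $Q$ localized on $O$, such that both $[m]+Q$ and $[m]-Q$ are orthogonal projections. The example in Step 2 is a radial form of the construction in [4]. Cancellation between opposite polarities is also used in [1].

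**Step 1: two disjoint congruent subsets of $U$.** We find $s\in G$ of order a power of $2$, and an open set $O$, such that
$$O\cap sO=\varnothing,\qquad O\cup sO\subset U,\qquad\sigma(O)>c/2. \tag{8}$$

The circle subgroups generate $G$, so one of them acts nontrivially on $M$. In it choose elements of order $2^j$ tending to the identity. For large $j$, such an element $s$ acts nontrivially and satisfies $\sigma(U\cap s^{-1}U)>c$.

The group of isometries generated by $s$ is cyclic of even order. It acts freely off a null set, because the fixed set of a nontrivial isometry of $M$ is null. Take a Borel fundamental domain for the free part. The union of its translates by even powers of $s$ and the union of its translates by odd powers are disjoint, are interchanged by $s$, and together have full measure.

One of these two sets meets $U\cap s^{-1}U$ in a set of measure greater than $c/2$. Take a compact subset $K$ of that intersection with $\sigma(K)>c/2$. Then $K\cap sK=\varnothing$, and a small open neighbourhood $O$ of $K$ satisfies (8).

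**Step 2: a polarized pair $(m_0,Q_0)$ in $O$ with $\int m_0\,d\sigma=c/2$.** Fix a smooth function $\beta:\mathbb R\to[0,1]$ with $\beta(t)^2+\beta(-t)^2=1$ and $\beta=0$ on $[1,\infty)$. Consider a geodesic ball with centre $x_0$ and radius $\rho$ smaller than the injectivity radius. For $0<\eta<1/4$ put
$$\tau(x)=\frac{\operatorname{dist}(x,x_0)-(1-2\eta)\rho}{\eta\rho}.$$
Let $\iota$ be the involution of the annulus $\{|\tau|<2\}$ that preserves each radial ray and reverses the sign of $\tau$. Let $j_\iota$ be its absolute Jacobian with respect to $\sigma$. Then $f\mapsto j_\iota^{1/2}(f\circ\iota)$ is a unitary involution on $L^2$ of the annulus. Define
$$m=\beta(\tau)^2,\qquad Qf=\beta(\tau)\beta(-\tau)\,j_\iota^{1/2}\,(f\circ\iota),$$
with $Qf=0$ outside the annulus. Then
$$Q^*=Q,\qquad Q^2=[m(1-m)],\qquad Q[m]=[1-m]Q.$$
These identities give $([m]\pm Q)^2=[m]\pm Q$. So $(m,Q)$ is a polarized pair in the ball, and $m=1$ on the concentric ball of radius $(1-3\eta)\rho$.

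By the Vitali covering theorem, $O$ contains finitely many disjoint balls of this kind with total measure greater than $c/2$. The sum of their polarized pairs is a polarized pair $(m_0,Q_0)$ in $O$, and $\int m_0\,d\sigma>c/2$ if $\eta$ is small. Shrinking all radii by a common factor changes this integral continuously and makes it tend to zero. We can therefore arrange $\int m_0\,d\sigma=c/2$.

**Step 3: perturbing the diagonal part.** The function $m_0$ is nonconstant. So there is a coordinate chart $V'\subset O$, with coordinates $y=(y_1,\dots,y_{\dim M})$, on which $m_0=y_1$. Take a nonempty open set $V$ with $\overline V\subset V'$. Theorem 2 gives an arbitrarily small $u\in C_c^\infty(V)$ and a finite set $\Lambda=\Lambda s$ such that
$$\frac1{|\Lambda|}T_\Lambda(m_0+u)=\frac c2. \tag{9}$$

We may assume $\|\nabla u\|_\infty<1$ in the chart. Extend $u$ by zero to the whole coordinate space. Then $y\mapsto y+u(y)e_1$ is a diffeomorphism equal to the identity off $\operatorname{supp}u$. It therefore defines a diffeomorphism $\Psi$ of $M$ with $\Psi(O)=O$ and
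$$m_0\circ\Psi=m_0+u.$$
The operator $Wf=j_\Psi^{1/2}(f\circ\Psi)$ is unitary, and $W[m_0]W^{-1}=[m_0+u]$. Hence
$$m=m_0+u,\qquad Q=WQ_0W^{-1}$$
is again a polarized pair in $O$.

**Step 4: the projection.** Define
$$P=([m]+Q)+T_s([m]-Q)T_s^{-1}.$$
The two summands are smooth projections localized on the disjoint sets $O$ and $sO$. So $P$ is a smooth projection localized on $U$. Since $\Lambda s=\Lambda$, we can reindex the sum of the second summands. With (9), this gives
$$\sum_{g\in\Lambda}T_gPT_g^{-1}=\sum_{g\in\Lambda}T_g\big([m]+Q+[m]-Q\big)T_g^{-1}=2\,[T_\Lambda m]=c\,|\Lambda|\,I.$$
This computation is valid pointwise for arbitrary functions. Hestenes operators and their adjoints are continuous on $C^\infty(M)$, so the identity extends to distributions by duality.

**Step 5: sharpness.** Let $P\ne0$ be a smooth projection localized on $U\ne M$, with average $cI$ for some probability measure on $G$. Averaging once more shows that its Haar average is also $cI$.

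The range of $P$ lies in $L^2(K)$ for some compact $K\subset U$, so $P\le[\mathbf 1_K]$. Taking Haar averages gives $c\le\sigma(K)$. Since $M$ is connected, $U\setminus K$ is a nonempty open set, and hence $c<\sigma(U)$.

Finally, for a nonzero $f$ in the range of $P$,
$$c\|f\|^2=\int_G\|PT_g^{-1}f\|^2\,dg>0,$$
because the integrand is continuous and is positive at the identity. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 3.* We may assume $W$ is open. First let $\Gamma$ be a connected Lie group of positive dimension, acting on itself with a left-invariant metric. Take $m_0\ge0$ in $C_c^\infty(W)$ with $m_0\ge1$ on a nonempty open set $V$. Apply Theorem 2 with $s=e$ and $\|u\|_\infty<1$. A positive multiple of $m_0+u$ is the required function. The case of the trivial group is obvious.

For a general compact Lie group, apply this to the identity component and extend $\varphi$ by zero. Then multiply $\Lambda$ on the left by a set of representatives of the components.

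For a general compact group, take an open neighbourhood $W_1$ of the identity with $W_1W_1\subset W$. By the Peter–Weyl theorem there is a closed normal subgroup $H\subset W_1$ such that $\Gamma/H$ is a Lie group. Apply the Lie case to the image of $W_1$, pull back the function, and choose one lift of each element of $\Lambda$. ∎

*Proof of Corollary 4.* Take $P$, $\Lambda$ and $c$ as in Theorem 1. Apply Gram–Schmidt to the images under $P$ of an $L^2$-dense sequence of smooth functions. This gives an orthonormal basis $(\psi_n)$ of the range of $P$, contained in $C_c^\infty(U)$. By (2), for every $f\in L^2(M)$,
$$\sum_{g\in\Lambda}\sum_n|\langle f,T_g\psi_n\rangle|^2=\sum_{g\in\Lambda}\langle T_gPT_g^{-1}f,f\rangle=c\,|\Lambda|\,\|f\|^2.\qquad∎$$
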